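\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\End}{\mathrm{End}}
\allowdisplaybreaks

\title[Integrals of motion of lattice Toda theories]{Local integrals of motion of lattice Toda field theories via reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Feigin's lattice version of Toda field theory, the screening charges are sums of $q$-commuting variables. We prove that for every affine Cartan matrix, twisted or not, these charges commute with an infinite commutative family of local quantum integrals of motion. For a Cartan matrix of indefinite type there are no such integrals.

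We also prove the integrability conjecture of Garifullin--Habibullin--Yangubaeva for Toda field equations on discrete space-time. In all finite types the equations are Darboux integrable. In all affine types they have a Lax pair with spectral parameter, are solved by Birkhoff factorization, and have infinitely many independent local conservation laws.
\end{abstract}

\maketitle

\section{Introduction}

Let $C=(c_{ij})_{1\le i,j\le r}$ be an indecomposable symmetrizable generalized Cartan matrix with simple roots $\alpha_i$. Colour the integers by $i_k\equiv k \pmod r$ and take variables $x_k$, for $k\in\BZ$, such that
$$x_kx_l=q^{(\alpha_{i_k},\alpha_{i_l})}x_lx_k\quad\textrm{for } k<l.$$
The sums $S_i=\sum_{i_k=i}x_k$ are lattice versions of the screening charges, whose sum is the Hamiltonian of Toda field theory. This model goes back to Feigin; see \cite{Pu,EF}. A \emph{local integral of motion} is the sum of all translates of a Laurent polynomial in the $x_k$, subject to the condition that this sum commutes with every $S_i$.

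In the continuum, Feigin--Frenkel \cite{FF} proved that affine Toda field theories have infinitely many local quantum integrals of motion. On the lattice, Enriquez--Feigin \cite{EF} computed the classical integrals for $\widehat{\mathfrak{sl}}_2$, and Grunspan \cite{Gr} quantized them. Related lattice models of type $A$ are treated in \cite{HI,MT}. Beyond type $A$, Williams \cite{Wi} constructed commuting Hamiltonians on finite-dimensional double Bruhat cells of loop groups; these are traces of monodromy matrices. To our knowledge, the existence of local integrals on the lattice for a general affine Cartan matrix was open, even in the classical limit.

\medskip

Our main result, Theorem \ref{thm: main}, solves this problem in all affine types. Take a finite-dimensional module $V$ over the quantum affine algebra. For an interval $J\subset\BZ$, let $M_J$ be the ordered product of the $q$-exponentials of $x_kE_{i_k}$, for $k\in J$, acting on $V$. We show that $V$ can be chosen so that, when $J$ consists of sufficiently many periods, the part of top degree of $M_J$ is a monomial $X_J$ times the projector onto an extremal vector $u$. The integrals $\CI_s$ are the homogeneous components of
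$$\sum_{s\ge1}\CI_s=\lim_{J\to\BZ}\ \log\left(X_J^{-1}\,u^*M_Ju\right).$$
Extracting local Hamiltonians at a point where a Lax matrix degenerates to a projector is an old idea, used by Izergin--Korepin \cite{IK}. The new ingredient is Proposition \ref{prop: leading}, which produces such a degeneration in every type. It uses only that the colouring is a periodic reduced word in the Weyl group, so the theorem holds for all such words.

In the other direction, we prove that there is no local integral of motion when $C$ is of indefinite type (Theorem \ref{thm: indefinite}).

\medskip

Garifullin--Habibullin--Yangubaeva \cite{GHY} attached to $C$ the following system on $\BZ^2$:
\begin{equation}\label{equ: Toda}
\tau^i_{m,n}\tau^i_{m+1,n+1}-\tau^i_{m+1,n}\tau^i_{m,n+1}
=\prod_{j<i}(\tau^j_{m+1,n})^{-c_{ji}}\prod_{j>i}(\tau^j_{m,n+1})^{-c_{ji}}.
\end{equation}
Up to transposing $C$ and exchanging the axes, their unknowns are the $-\log\tau^i$. They conjectured that \eqref{equ: Toda} is Darboux integrable in finite types and integrable by the inverse scattering method in affine types. They treated several cases, the affine ones being $A_1^{(1)}$, $A_2^{(2)}$ and $D_N^{(2)}$. Conservation laws were obtained by formal diagonalization of Lax operators in \cite{HY} and, for systems of type $A^{(1)}_N$, in \cite{HK}. Smirnov proved Darboux integrability of discrete lattices of the series $A$ and $C$ \cite{Sm1}, and of the semi-discrete lattices of all finite types \cite{Sm2}.

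Theorems \ref{thm: Darboux} and \ref{thm: affine Toda} prove both halves of the conjecture in all types. We understand the second half in the algebraic sense: there is a Lax pair with spectral parameter, it reduces the initial value problem to a Birkhoff factorization, and it yields infinitely many independent conservation laws. The Lax pair is adapted from the factorization formulas of Fomin--Zelevinsky \cite{FZ}, whose identity for generalized minors has the shape of \eqref{equ: Toda}. The conserved densities are those of the $\CI_s$ at $q=1$.

We do not claim that the $\CI_s$ span all local integrals of motion, and we do not develop an analytic scattering theory.

\medskip

Section \ref{sec: gen} contains the definitions and two identities for $M_J$. The leading term of $M_J$ is found in Section \ref{sec: leading}. Sections \ref{sec: affine} and \ref{sec: indefinite} treat the affine and the indefinite types. Section \ref{sec: Toda} is devoted to the system \eqref{equ: Toda}.

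\section{Generalities on lattice screening charges}\label{sec: gen}

This section fixes the meaning of locality and introduces the monodromy matrices. Write $c_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $(\alpha_i,\alpha_j)=d_ic_{ij}$, where the $d_i$ are coprime positive integers. Let $Q$ be the root lattice, $W$ the Weyl group, and $\hgt$ the linear form on $Q_\BR=Q\otimes\BR$ with $\hgt(\alpha_i)=1$. The symbol $q$ is an indeterminate and $q_i=q^{d_i}$.

\subsection{Local functionals}
Fix a $p$-periodic sequence $(i_k)_{k\in\BZ}$ in $\{1,\dots,r\}$, called the \emph{word}. It is \emph{reduced} if each of its finite segments is a reduced word in $W$. The \emph{Coxeter word} is given by $p=r$ and $i_k\equiv k\pmod r$. It is reduced whenever $W$ is infinite \cite{Sp}.

Let $\CA$ be the $\BC(q)$-algebra generated by the $x_k^{\pm1}$ with the relations of the introduction. The ordered monomials $x^a=\prod_kx_k^{a_k}$ form a basis, which is permuted by the automorphism $T:x_k\mapsto x_{k+p}$. Grade $\CA$ by $\wt(x_k)=\alpha_{i_k}$. The \emph{degree} of a monomial is the height of its weight. For a finite interval $J$, let $\CA_J$ be the subalgebra generated by the $x_k^{\pm1}$ with $k\in J$; its elements are \emph{supported} in $J$.

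Call a combination of monomials \emph{neutral} if all its weights are orthogonal to $Q$. If $f\in\CA_J$ is homogeneous and $k\notin J$, then $x_kf=q^{\pm(\alpha_{i_k},\wt f)}fx_k$. Therefore
\begin{equation}\label{equ: neutral}
[f,x_k]=0\quad\textrm{for $f\in\CA_J$ neutral and $k\notin J$.}
\end{equation}

A formal sum of non-constant monomials is \emph{$D$-bounded} if each term is supported in an interval of length $D$, and each finite interval supports finitely many terms. A family of such sums \emph{converges} to $f$ if, on each finite interval, its terms eventually agree with those of $f$.

Let $f$ and $g$ be $D$-bounded, with $f$ neutral. By \eqref{equ: neutral}, the commutator $[f,g]$ is well defined. It has no constant term, and the coefficient of a monomial in it depends only on the terms of $f$ and $g$ within distance $2D$ of that monomial. So, for fixed $D$, commutators are compatible with limits.

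\begin{defi}
A \emph{local integral of motion} is a sum $\int\rho:=\sum_{m\in\BZ}T^m\rho$, with $\rho\in\CA$ neutral and without constant term, which commutes with $S_i=\sum_{i_k=i}x_k$ for all $i$. We call $\rho$ a \emph{density}.
\end{defi}

\emph{Classical} integrals are defined in the same way at $q=1$, with the Poisson bracket $\{f,g\}=\lim_{q\to1}[f,g]/(q-1)$.

\subsection{Fundamental modules}
Until the end of Section \ref{sec: affine}, the matrix $C$ is affine with null root $\delta$. Neutral elements are then those with weights in $\BZ\delta$. The group $W$ acts on $\overline Q=Q_\BR/\BR\delta$ through a finite Weyl group $\overline W$; see \cite[Chapter 6]{Kac}.

Let $U$ be the quantum affine algebra without derivation, with Chevalley generators $E_i,F_i,K_i^{\pm1}$. Our conventions are
$$K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad \Delta(E_i)=E_i\otimes1+K_i\otimes E_i.$$
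For $z\in\BC(q)^\times$, let $V_z$ be the module $V$ with the generators $E$ and $F$ of the affine node multiplied by $z$ and $z^{-1}$. We use the following properties of Kashiwara's level zero fundamental modules \cite[\S5 and \S\S8--9]{Ka}.
\begin{itemize}
\item[(F1)] For each fundamental weight of $\overline W$ there are a positive multiple $\varpi\in\overline Q$ of it and a fundamental module $V$. This module is finite-dimensional and graded by weights $\nu\in\overline Q$, with $K_i$ acting on $V_\nu$ as $q^{(\alpha_i,\nu)}$. The weights lie in the convex hull of $\overline W\varpi$, and those in $\overline W\varpi$ have multiplicity one.
\item[(F2)] A fundamental module has a weight basis in which the generators are regular at $q=1$. At $q=1$ it becomes a module over the derived affine Lie algebra, with generators $e_i,f_i,\alpha_i^\vee$.
\item[(F3)] For fundamental modules $V$ and $V'$, we have $V_z\otimes V'\cong V'\otimes V_z$ for all but finitely many $z$.
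\end{itemize}

\subsection{Monodromy matrices}
Set $(n)_i=(1-q_i^{-2n})/(1-q_i^{-2})$ and
$$\exp_i(Y)=\sum_{n\ge0}\frac{Y^n}{(1)_i(2)_i\cdots(n)_i}.$$
Then $\exp_i(Y+Z)=\exp_i(Y)\exp_i(Z)$ whenever $ZY=q_i^{-2}YZ$. For a finite interval $J$ and a finite-dimensional module $V$, define
$$M_J=\prod_{k\in J}\exp_{i_k}(x_kE_{i_k})\in\CA_J\otimes\End(V),$$
with $k$ increasing from left to right. These are the group-like elements of Berenstein \cite{Be}. We prove the two identities that we need.

Let $\mu$ be a weight of $V$ of multiplicity one and $u\in V_\mu$ a nonzero vector. Let $u^*$ be the linear form that vanishes on the other weight spaces and satisfies $u^*u=1$. The element $A_J=u^*M_Ju$ of $\CA_J$ is neutral.

\begin{lem}\label{lem: commute}
Let $A_J$ and $A_J'$ come from fundamental modules $V,V'$ and weights $\mu,\mu'$ such that $\mu+\mu'$ has multiplicity one in $V\otimes V'$. Then each homogeneous component of $A_J$ commutes with each homogeneous component of $A'_J$.
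\end{lem}
\begin{proof}
For $k<l$, the elements $x_kE_{i_k}\otimes1$ and $x_lK_{i_l}\otimes E_{i_l}$ commute. So on $V\otimes V'$ we have
$$M_J=\prod_{k\in J}\exp_{i_k}(x_kK_{i_k}\otimes E_{i_k})\times\prod_{k\in J}\exp_{i_k}(x_kE_{i_k}\otimes1).$$
Take the diagonal coefficient at $u\otimes u'$. The operators $K_{i_k}$ rescale $x_k$ by $q^{(\alpha_{i_k},\mu)}$, which does not change a neutral element. The coefficient is therefore $A'_JA_J$.

Replacing $V$ by $V_z$ multiplies the components of $A_J$ by distinct powers of $z$; call the result $A_J(z)$. An isomorphism as in (F3) identifies the lines of weight $\mu+\mu'$. Hence $A'_JA_J(z)=A_J(z)A'_J$ for infinitely many $z$. Now separate the powers of $z$ and the weights.
\end{proof}

\begin{lem}\label{lem: screening}
Let $S_{i,J}$ be the sum of the $x_k$ with $k\in J$ and $i_k=i$. Then
$$(q_i-q_i^{-1})(M_JF_i-F_iM_J)=S_{i,J}K_iM_J-M_JS_{i,J}K_i^{-1}.$$
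\end{lem}
\begin{proof}
The factors of $M_J$ of colour different from $i$ commute with $F_i$. From
$$(q_i-q_i^{-1})[E_i^n,F_i]=(n)_i\,(K_iE_i^{n-1}-E_i^{n-1}K_i^{-1})$$
we see that a factor $L=\exp_i(x_kE_i)$ satisfies
$$(q_i-q_i^{-1})[L,F_i]=x_kK_iL-Lx_kK_i^{-1}.$$
The element $x_kK_i$ commutes with $x_lE_{i_l}$ for $l<k$, and $x_kK_i^{-1}$ commutes with it for $l>k$. The Leibniz rule gives the result.
\end{proof}

\section{The leading term of the monodromy matrix}\label{sec: leading}

We now assume that the word is reduced, and show that $M_J$ degenerates to a projector in top degree.

Put $w=s_{i_1}\cdots s_{i_p}$, and let $N$ be the order of its image in $\overline W$. There is a linear form $\lambda$ on $\overline Q$ such that
\begin{equation}\label{equ: translation}
w^N\nu=\nu+\lambda(\nu)\delta\quad\textrm{for }\nu\in Q_\BR.
\end{equation}
We have $\lambda\ne0$ because $w^N\neq1$, and $\lambda\circ w=\lambda$ because $w$ commutes with $w^N$.

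\begin{defi}
A fundamental module $V$ is \emph{admissible} if $\lambda$ attains its maximum on the weights of $V$ at a single weight $\mu$.
\end{defi}

Admissible modules exist. Indeed, choose simple roots for $\overline W$ on which $\lambda$ is non-negative, and among them a root $\alpha$ with $\lambda(\alpha)>0$. Let $\mu$ be a positive multiple of the fundamental weight dual to $\alpha$. For any other $\mu'\in\overline W\mu$, the difference $\mu-\mu'$ is a non-negative combination of these simple roots in which $\alpha$ occurs. So $\lambda(\mu')<\lambda(\mu)$, and (F1) provides the module.

Fix an admissible $V$. The weight $\mu$ is a vertex of the weight polytope, so it has multiplicity one. By uniqueness it is fixed by $w$ in $\overline Q$. Let $P=uu^*$ be the projector onto $V_\mu$.

For $y\in W$, the linear form $\ell_y(\nu)=\hgt(y\nu)-\hgt(\nu)$ descends to $\overline Q$. By \eqref{equ: translation},
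$$\ell_{w^{kN+j}}=\ell_{w^j}+k\,\hgt(\delta)\lambda.$$
Hence there is $n_0\geq 1$ such that, for all $n\ge n_0$, the form $\ell_{w^n}$ attains its maximum on the weights of $V$ only at $\mu$. We take one $n_0$ for all admissible modules. A \emph{block} is an interval $(mp,m'p]$ with $m,m'\in\BZ$ and $m'-m\ge n_0$.

\begin{prop}\label{prop: leading}
For each block $J$ there is a nonzero multiple $X_J\in\CA_J$ of a neutral monomial such that
$$\overline M_J:=X_J^{-1}M_J=P+(\textrm{terms of negative degree}).$$
The coefficient of $X_J$ is regular and nonzero at $q=1$.
\end{prop}
\begin{proof}
Let $(j_1,\dots,j_l)$ be the word of $J$ and put $y_k=s_{j_1}\cdots s_{j_k}$. Then $y:=y_l$ equals $w^n$ with $n\ge n_0$. To keep track of heights we use the $Q_\BR$-graded module $\widehat V=\bigoplus_{\nu\in Q_\BR}V_{\bar\nu}$, where $\bar\nu$ is the class of $\nu$ in $\overline Q$. On it $E_i$ and $F_i$ shift weights by $\pm\alpha_i$.

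Take $v\in\widehat V$ of weight $\nu$ and integers $a_1,\dots,a_l\ge0$. Put
$$v_k=E_{j_{k+1}}^{a_{k+1}}\cdots E_{j_l}^{a_l}v\quad\textrm{for }0\le k\le l,$$
and assume $v_0\ne0$. We bound $\sum_k a_k$ and determine when the bound is attained.

\medskip

\noindent{\bf Step 1: the bound.} Let $G_k$ be the smallest subspace that contains $v_k$ and is stable under all the $F_i$. Let $m_k$ be the maximum of $\hgt\circ y_k$ on the weights of $G_k$. It exists because $\ell_{y_k}$ takes finitely many values on the weights of $\widehat V$. We claim that $m_{k-1}\le m_k$.

Write $j=j_k$ and $G'=\sum_{a\ge0}E_j^aG_k$. This space is stable under $E_j$ and all the $F_i$. So it contains $G_{k-1}$, and its set of weights is $s_j$-invariant. Since the word is reduced, $\hgt(y_k\alpha_j)<0$. Thus the maximum of $\hgt\circ y_k$ on $G'$ is $m_k$, and it is attained only at weights of $G_k$. By $s_j$-invariance, the maximum of $\hgt\circ y_{k-1}$ on $G'$ is also $m_k$. This proves the claim.

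Every weight of $G_l$ other than $\nu$ has height smaller than $\hgt(\nu)$. Therefore
\begin{equation}\label{equ: bound}
\hgt(\nu)+\sum_ka_k=m_0\le m_l\le\hgt(\nu)+\ell_y(\mu).
\end{equation}

\medskip

\noindent{\bf Step 2: the extremal exponents.} Put $\beta_k=s_{j_l}\cdots s_{j_{k+1}}\alpha_{j_k}$ and $b_k=-\langle\beta_k^\vee,\mu\rangle$. The root $\beta_k$ is positive. The root $w^{n'}\beta_k$ is negative for all $n'\ge n$, because the reduced word of $w^{n'}$ ends with that of $y$. By \eqref{equ: translation}, this forces $\lambda(\beta_k)<0$. As $s_{\beta_k}\mu=\mu+b_k\beta_k$ is a weight of $V$, the maximality of $\lambda(\mu)$ gives $b_k\ge0$.

Suppose that $\bar\nu=\mu$ and $a_k=b_k$ for all $k$. By the representation theory of $\mathfrak{sl}_2$, each $v_k$ is then nonzero, of weight $\nu_k:=s_{j_{k+1}}\cdots s_{j_l}\nu$. The same holds at $q=1$. In this case $\sum_k a_k=\ell_y(\mu)$ and $v_0$ lies in a copy of $V_\mu$.

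\medskip

\noindent{\bf Step 3: the case of equality.} Conversely, suppose that $\sum_k a_k=\ell_y(\mu)$. By \eqref{equ: bound}, all the $m_k$ have a common value $m$, we have $\bar\nu=\mu$, and $\nu$ is the only weight of $G_l$ at which $\hgt\circ y_l$ equals $m$. We show by descending induction that $v_k$ has weight $\nu_k$, and that $\nu_k$ is the only weight of $G_k$ at which $\hgt\circ y_k$ equals $m$.

Assume this for $k$, and keep the notation of Step 1. The only weight of $G'$ at which $\hgt\circ y_{k-1}$ equals $m$ is $s_j\nu_k=\nu_k+b_k\alpha_j$. Since $m_{k-1}=m$, it is a weight of $G_{k-1}$. Hence $a_k\ge b_k$. If $a_k>b_k$, then $s_j\nu_k$ lies strictly between the weight $\nu_k+a_k\alpha_j$ and its reflection by $s_j$. This is impossible, as the class of $s_j\nu_k$ is a vertex of the weight polytope. So $a_k=b_k$, which completes the induction.

\medskip

Thus a single monomial of degree $\ell_y(\mu)$ occurs in $M_J$, and none of higher degree. Its coefficient is a multiple of $P$, nonzero at $q=1$. In particular its weight lies in $\BZ\delta$.
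\end{proof}

If a block $J$ is cut into consecutive blocks $J_1,\dots,J_n$, then $X_J=X_{J_1}\cdots X_{J_n}$. By \eqref{equ: neutral} it follows that
\begin{equation}\label{equ: product}
\overline M_J=\overline M_{J_1}\cdots\overline M_{J_n}.
\end{equation}

\section{Integrals of motion in affine types}\label{sec: affine}

Locality will come from the following form of the linked cluster expansion. The argument is standard in statistical mechanics, but we need it with partially commuting weights.

\begin{lem}\label{lem: cluster}
Let $Z_1,\dots,Z_n$ be endomorphisms of $V$ with coefficients in an algebra. For an interval $B=[b,b']$, put $z_B=u^*Z_b\cdots Z_{b'}u$. Assume that $z_B$ and $z_{B'}$ commute whenever $B\cap B'=\emptyset$. Then, as power series in central variables $\eta_m$,
$$\log\Big(u^*\prod_{m=1}^n(P+\eta_mZ_m)\,u\Big)=\sum_B\varphi_B.$$
Here $B$ runs over the nonempty subintervals of $[1,n]$. The series $\varphi_B$ is the sum of those terms of $\log\big(u^*\prod_{m\in B}(P+\eta_mZ_m)u\big)$ that contain every $\eta_m$ with $m\in B$.
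\end{lem}
\begin{proof}
Let $B$ be any subset of $[1,n]$. To find the terms that contain exactly the $\eta_m$ with $m\in B$, we may set the other variables to zero. As $P=uu^*$, the argument of the logarithm becomes the product, over the maximal intervals $R\subset B$, of the elements $u^*\prod_{m\in R}(P+\eta_mZ_m)u$. Each of them is a polynomial in the $z_{B'}$ with $B'\subset R$, so they commute. The logarithm is then a sum over $R$. If there are several $R$, none of its terms contains all the $\eta_m$ with $m\in B$.
\end{proof}

For a block $J$, put $\overline A_J=u^*\overline M_Ju=X_J^{-1}A_J$. It equals $1$ plus neutral terms of negative degree. So we can write
$$\log\overline A_J=\sum_{s\ge1}H_{J,s},\qquad H_{J,s}\in\CA_J\ \textrm{ of weight }-s\delta.$$

\begin{theorem}\label{thm: main}
Let $C$ be affine and let the word be periodic and reduced, for example the Coxeter word. Let $V$ be admissible.
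\begin{itemize}
\item[(1)] For each $s\ge1$, as the block $J$ exhausts $\BZ$, the elements $H_{J,s}$ converge to a local integral of motion $\CI_s=\int\rho_s$. The density $\rho_s$ has weight $-s\delta$ and is regular at $q=1$.
\item[(2)] All these integrals, for all $s$ and all admissible $V$, commute with each other.
\item[(3)] For infinitely many $s$, the integral $\CI_s$ is nonzero at $q=1$.
\end{itemize}
\end{theorem}
The nonzero $\CI_s$ attached to $V$ have distinct weights, so they are linearly independent.
\begin{proof}
Put $h=\hgt(\delta)$. Call $J_m=(mn_0p,(m+1)n_0p]$, for $m\in\BZ$, the \emph{standard} blocks.

\medskip

\noindent{\bf Step 1: locality.} Cut a long block $J$ into standard blocks and two end blocks, each end block having fewer than $2n_0$ periods. For each piece write $\overline M=P+Z$. The corresponding $z_B$ are neutral and supported in the union of the pieces in $B$. By \eqref{equ: neutral} and \eqref{equ: product}, Lemma \ref{lem: cluster} applies. Since each $Z$ has negative degree, we may set all $\eta_m$ equal to $1$. Then $\varphi_B$ has degree at most $-|B|$. Only the intervals with $|B|\le sh$ contribute to $H_{J,s}$.

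It follows that the $H_{J,s}$ are $D$-bounded for some $D$ depending only on $s$. They converge to the component $\CI_s$ of weight $-s\delta$ of $\sum_B\varphi_B$, where $B$ now runs over all finite intervals of standard blocks. The set of all blocks is stable under translation by $p$, so $T\CI_s=\CI_s$.

Define $\rho_s$ of weight $-s\delta$ by
\begin{equation}\label{equ: density}
n_0\sum_{s\geq 1}\rho_s=\sum_{b\ge0}\varphi_{[0,b]}
=\lim_{b\to\infty}\left(\log\overline A_{J_0\cup\dots\cup J_b}-\log\overline A_{J_1\cup\dots\cup J_b}\right).
\end{equation}
In each weight the sequence on the right is eventually constant. We have $\CI_s=n_0\sum_mT^{mn_0}\rho_s$. Averaging over $1,T,\dots,T^{n_0-1}$ gives $\CI_s=\int\rho_s$. Regularity at $q=1$ follows from (F2) and Proposition \ref{prop: leading}.

\medskip

\noindent{\bf Step 2: commutation with the screening charges.} Fix $i$ and a block $J$, which we drop from the notation; in particular $S=S_{i,J}$. Put $\kappa=q^{(\alpha_i,\mu)}$. Lemma \ref{lem: screening} gives
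$$\kappa SA-\kappa^{-1}AS=(q_i-q_i^{-1})\,u^*(MF_i-F_iM)u.$$
The right-hand side has degree at most $\deg X$. The terms of degree $\deg X+1$ therefore give $\kappa SX=\kappa^{-1}XS$. With $c=\kappa(q_i-q_i^{-1})$, we obtain
$$[S,\overline A]=c\,u^*(\overline MF_i-F_i\overline M)u.$$
Adjoin a central element $\epsilon$ with $\epsilon^2=0$. The last equation becomes
$$(1+\epsilon S)\,\overline A\,(1+\epsilon S)^{-1}=u^*(P-\epsilon cPF_i)\,\overline M\,(P+\epsilon cF_iP)u.$$
The logarithm of the left-hand side is $\log\overline A+\epsilon[S,\log\overline A]$.

On the right, cut $J$ as in Step 1 and treat $-\epsilon cPF_i$ and $\epsilon cF_iP$ as two more matrices $Z$, one at each end. The hypothesis of Lemma \ref{lem: cluster} still holds. Indeed, $z_B$ is neutral if $B$ contains neither new index, and it is a multiple of $\epsilon$ otherwise.

Only the intervals $B$ that contain a new index contribute to the coefficient of $\epsilon$. Each piece of $J$ in $B$ lowers the degree by at least one. So every term of $[S_{i,J},H_{J,s}]$ lies within a bounded distance of an end of $J$, the bound being independent of $J$. In the limit we get $[S_i,\CI_s]=0$. This proves (1).

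\medskip

\noindent{\bf Step 3: commutativity.} Let $V$ and $V'$ be admissible. The weights $\mu$ and $\mu'$ are the unique maxima of the same form $\lambda$, so $\mu+\mu'$ has multiplicity one in $V\otimes V'$. By Lemma \ref{lem: commute}, all the components of $A_J$ and $A'_J$ commute with each other. Among them are $X_J$ and $X'_J$. Hence $[H_{J,s},H'_{J,s'}]=0$, and (2) follows by passing to the limit.

\medskip

\noindent{\bf Step 4: non-vanishing.} Set $q=1$ and $x_k=\zeta$ for all $k$. The monodromy of a standard block becomes a polynomial $M(\zeta)$ with
$$M(0)=\mathrm{Id},\qquad M(\zeta)=\gamma\zeta^d\,\overline M(\zeta),\qquad \overline M(\zeta)=P+O(\zeta^{-1}).$$
Here $\gamma\ne0$, and $d>0$ because $P\ne\mathrm{Id}$. By Hensel's lemma, $V[[\zeta^{-1}]]$ is the direct sum of a line on which $\overline M$ acts by a series $\Lambda=1+O(\zeta^{-1})$, and of a submodule on which $\overline M$ is divisible by $\zeta^{-1}$. Thus $u^*\overline M^bu=g\Lambda^b+O(\zeta^{-b})$, where $g=1+O(\zeta^{-1})$ does not depend on $b$. Equation \eqref{equ: density} specializes to
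$$n_0\sum_{s\ge1}\rho_s(\zeta)=\log\Lambda.$$

If $\int\rho_s=0$, then the coefficients of $\rho_s$ add up to zero along each $T$-orbit of monomials, so $\rho_s(\zeta)=0$. Suppose that this happens for all but finitely many $s$. Then $\Lambda$ is the exponential of a polynomial in $\zeta^{-1}$ without constant term. Since $\Lambda$ is algebraic over $\BC(\zeta)$, it equals $1$. So $\det(M(\zeta)-\gamma\zeta^d)=0$ identically, which is false at $\zeta=0$. This proves (3).
\end{proof}

\begin{example}
Take the Coxeter word and $q=1$. In type $A_1^{(1)}$, let $e_1$ and $e_2$ act on $\BC^2$ by the matrix units $E_{12}$ and $E_{21}$. We get $\CI_1=\sum_k(x_kx_{k+1})^{-1}$, the first integral of \cite{EF}.

In type $A_2^{(2)}$ with $c_{12}=-4$ and $c_{21}=-1$, let $e_1=E_{12}+E_{23}$ and $e_2=E_{31}$ on $\BC^3$. The first integral of the lattice Tzitz\'eica model is
$$\CI_1=2\sum_{m\in\BZ}x_{2m}^{-1}\left(x_{2m-1}^{-1}+x_{2m+1}^{-1}\right)^2.$$
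\end{example}

\section{Absence of integrals in indefinite types}\label{sec: indefinite}

We use the kernel of the $\mathfrak{sl}_2$ screening operator of Frenkel--Reshetikhin \cite{FR}. In $\BC[Y_m^{\pm1}]_{m\in\BZ}$, define monomials $\sigma_m$ by $\sigma_0=1$ and $\sigma_{m+1}=\sigma_mY_mY_{m+1}$. By \cite[Proposition 5.2]{FM},
\begin{equation}\label{equ: kernel}
\ker\Big(\sum_m\sigma_mY_m\frac{\partial}{\partial Y_m}\Big)=\BC[Y_m+Y_{m+1}^{-1}]_{m\in\BZ}.
\end{equation}
In an element of this ring, the monomials of highest total degree have non-negative exponents, and those of lowest total degree have non-positive exponents.

\begin{theorem}\label{thm: indefinite}
Let $C$ be of indefinite type and take the Coxeter word. Then every local integral of motion, classical or quantum, is zero.
\end{theorem}
\begin{proof}
A nonzero quantum integral, multiplied by a suitable power of $q-1$, specializes to a nonzero classical one. So assume that $\CI\ne0$ is a classical integral.

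For a neutral monomial $x^a$ we have
$$\{x_k,x^a\}=2d_{i_k}\,y_k(a)\,x_kx^a,\qquad y_k(a)=a_k+\sum_{l>k}c_{i_ki_l}a_l.$$
The sequence $y(a)$ has finite support. It is nonzero if $a\ne0$, as one sees at the largest index in the support of $a$. For the monomial $R_k=x_{k+r}/x_k$, we have $y_k=y_{k+r}=1$ and $y_l=c_{i_li_k}$ for $k<l<k+r$; the other $y_l$ vanish.

By \cite[Theorem 4.3]{Kac}, there are numbers $b_j>0$ such that $\sum_jb_jc_{ji}<0$ for all $i$. Put $\chi(x^a)=-\sum_kb_{i_k}y_k(a)$. This function is additive and $T$-invariant, and $\chi(R_k)>0$. It takes finitely many values on the monomials of $\CI$. Let $x^a$ be a monomial of $\CI$ at which it is maximal.

Let $i$ be a colour such that $x^a$ involves a variable of some other colour. We claim that $y_k(a)\ge0$ for all $k$ of colour $i$. Consider the coset of $x^a$ modulo the group generated by the $R_k$ of colour $i$. It meets each $T$-orbit at most once. So the sum $f$ of the terms of $\CI$ in this coset is finite. Different cosets contribute different monomials to $\{S_i,\CI\}$, hence $\{S_i,f\}=0$.

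The substitution $x^{a'}\mapsto\prod_mY_m^{y_{i+mr}(a')}$ sends $R_{i+mr}$ to $Y_mY_{m+1}$, so it is injective on the coset. It sends $x_{i+mr}/x_i$ to $\sigma_m$, and therefore maps $f$ into the kernel \eqref{equ: kernel}. On the coset, the total degree in the $Y_m$ increases with $\chi$. The claim follows.

If $x^a$ involves two colours or more, the claim gives $y(a)\ge0$, and so $\chi(x^a)<0$. If it involves a single colour $i$, then by neutrality $x^a=\prod_{i_k=i}R_k^{n_k}$. The claim, applied to a colour adjacent to $i$, gives $n_k\le0$ for all $k$. Again $\chi(x^a)<0$.

The same argument with lowest degrees shows that the minimum of $\chi$ on the monomials of $\CI$ is positive. This is a contradiction.
\end{proof}

\section{Integrability of the discrete Toda field equations}\label{sec: Toda}

In this section $q=1$, and we study the system \eqref{equ: Toda}. On one square of $\BZ^2$, its $r$ equations can be solved rationally for the variables at any one corner. For the corner $(m+1,n)$ one proceeds by increasing $i$, and for $(m,n+1)$ by decreasing $i$. So the general solution takes values in the field $\CF$ of rational functions of the independent variables $\tau^i_{m,0}$ and $\tau^i_{0,n}$. The shifts in $m$ and in $n$ are commuting automorphisms $T$ and $T'$ of $\CF$.

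Exchanging $m$ and $n$ amounts to reversing the order of the nodes. Every statement below therefore has a counterpart with $T$ and $T'$ exchanged.

\subsection{The Lax pair}
Define
$$x^i_{m,n}=\frac{\prod_{j<i}(\tau^j_{m+1,n})^{-c_{ji}}\prod_{j>i}(\tau^j_{m,n})^{-c_{ji}}}{\tau^i_{m,n}\,\tau^i_{m+1,n}},
\qquad t^j_{m,n}=\frac{\tau^j_{m,n+1}}{\tau^j_{m,n}}.$$
The elements $x^i_{m,0}$, $t^j_{0,n}$ and $\tau^i_{0,0}$ come from the generators of $\CF$ by an invertible monomial substitution, so they are algebraically independent. We identify $x^i_{m,0}$ with the variable $x_{mr+i}$ of the Coxeter word.

Take a finite-dimensional module over the derived Kac--Moody algebra of $C$, and a parameter $\zeta$. Put $L_i(x)=\exp(\zeta xe_i)$ and $N_j(t)=\exp(-\zeta^{-1}t^{-1}f_j)\,t^{\alpha_j^\vee}$, and then
$$L_{m,n}=L_1(x^1_{m,n})\cdots L_r(x^r_{m,n}),\qquad N_{m,n}=N_r(t^r_{m,n})\cdots N_1(t^1_{m,n}).$$

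\begin{prop}\label{prop: Lax}
Solutions of \eqref{equ: Toda} satisfy $L_{m,n}N_{m+1,n}=N_{m,n}L_{m,n+1}$.
\end{prop}
\begin{proof}
We have $L_i(x)N_j(t')=N_j(t)L_i(x')$ provided that
\begin{equation}\label{equ: cell}
(x',t')=\big(xt^{-c_{ji}},\,t\big)\ \textrm{ if }i\ne j,\qquad
(x',t')=\Big(\frac{x}{t(t+x)},\,t+x\Big)\ \textrm{ if }i=j.
\end{equation}
For $i\ne j$ this follows from $[e_i,f_j]=0$. For $i=j$ it is the identity
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}t'&0\\-1&1/t'\end{pmatrix}
=\begin{pmatrix}t&0\\-1&1/t\end{pmatrix}\begin{pmatrix}1&x'\\0&1\end{pmatrix}$$
in the group $SL_2$ generated by $\zeta e_i$ and $\zeta^{-1}f_i$.

Divide the square with lower left corner $(m,n)$ into $r^2$ cells. Colour the columns $1,\dots,r$ from left to right, and the rows $r,\dots,1$ from bottom to top. Extend $\tau^i$ to the vertices of the cells so that it changes only across the column and the row of colour $i$. To a horizontal edge of colour $i$ attach
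$$x=\frac{\prod_{j\ne i}(\tau^j)^{-c_{ji}}}{\tau^i_{\mathrm{left}}\,\tau^i_{\mathrm{right}}},$$
and to a vertical edge of colour $j$ attach $t=\tau^j_{\mathrm{top}}/\tau^j_{\mathrm{bottom}}$. On the boundary of the square these are the variables defined above.

Let $x,x',t,t'$ be attached to the bottom, top, left and right edges of a cell. If its two colours differ, \eqref{equ: cell} holds by definition. If they both equal $i$, then $x'=x/(tt')$ holds by definition, and $t'=t+x$ is the $i$th equation of \eqref{equ: Toda}. Multiplying the identities of all the cells proves the proposition.
\end{proof}

The rule $t'=t+x$ shows that, along a row of colour $j$, the variable $t$ runs through the partial sums of the charge $S_j$, up to a constant. For $m<m'$, write $L_{[m,m'),n}=L_{m,n}\cdots L_{m'-1,n}$. The proposition gives
\begin{equation}\label{equ: transport}
L_{[m,m'),n+1}=N_{m,n}^{-1}\,L_{[m,m'),n}\,N_{m',n}.
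\end{equation}

\subsection{Finite types}
Darboux integrability means that in each direction there are $r$ invariants whose shifts in the other direction are independent.

\begin{theorem}\label{thm: Darboux}
Let $C$ be of finite type. For $b$ large, there are Laurent polynomials $D_1,\dots,D_r$ in the $\tau^i_{m,0}$ with $0\le m\le b+1$ such that
$$T'D_j=D_j,\qquad \det\big(\partial D_j/\partial\tau^i_{b+1,0}\big)_{i,j}\ne0.$$
In particular the $T^mD_j$ are algebraically independent, and \eqref{equ: Toda} is Darboux integrable.
\end{theorem}
\begin{proof}
Set $\zeta=1$. Take the simple module of lowest weight $-\varpi_j$, where $\varpi_j$ is the $j$th fundamental weight, and write $\varpi_{j^*}$ for its highest weight. Let $v_j$ be a lowest weight vector and $v_j^*$ the coordinate along a highest weight vector. Then
$$N_{m,n}v_j=(t^j_{m,n})^{-1}v_j,\qquad v_j^*N_{m,n}^{-1}=(t^{j^*}_{m,n})^{-1}v_j^*.$$
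By \eqref{equ: transport}, the following element is $T'$-invariant:
$$D_j=\tau^{j^*}_{0,0}\,\tau^j_{b+1,0}\;v_j^*L_{[0,b+1),0}\,v_j.$$
We have $e_iv_j=0$ for $i\ne j$, and $e_j^2v_j=0$. Hence
$$L_{b,0}v_j=v_j+x^j_{b,0}\,L_1(x^1_{b,0})\cdots L_{j-1}(x^{j-1}_{b,0})\,e_jv_j.$$
So $D_j$ does not involve $\tau^i_{b+1,0}$ for $i>j$. The product $\tau^j_{b+1,0}x^j_{b,0}$ does not involve $\tau^j_{b+1,0}$, and therefore
$$\partial D_j/\partial\tau^j_{b+1,0}=\tau^{j^*}_{0,0}\;v_j^*L_{[0,b),0}\,v_j.$$
Some product of the $e_i$ takes $v_j$ to a highest weight vector. For $b$ large, that product is the coefficient of a monomial in the $x_k$ in $L_{[0,b),0}$. Thus the Jacobian matrix is triangular with nonzero diagonal.
\end{proof}

\subsection{Affine types}
Let $C$ be affine. Take the Lax pair in an admissible module $V$ for the Coxeter word, specialized at $q=1$. We view the densities $\rho_s$ of Theorem \ref{thm: main} as elements of $\CF$. Write $N_{m,[0,n)}=N_{m,0}\cdots N_{m,n-1}$.

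\begin{theorem}\label{thm: affine Toda}
Let $C$ be of affine type.
\begin{itemize}
\item[(1)] For $m,n\ge0$, the matrix $N_{0,[0,n)}^{-1}L_{[0,m),0}$, which is built from the data on the axes, has a unique factorization $G_+G_-^{-1}$ with $G_\pm\in GL(V)(\CF[\zeta^{\pm1}])$ and $G_+(0)=\mathrm{Id}$. These factorizations determine the solution of \eqref{equ: Toda} in the quadrant $m,n\ge0$.
\item[(2)] Each $\rho_s$ is a conserved density: $(T'-1)\rho_s\in(T-1)\CF$.
\item[(3)] The infinitely many $\rho_s$ with $\int\rho_s\ne0$ are linearly independent modulo the space $\BC+(T-1)\CF$ of trivial densities.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf Step 1: factorization.} By \eqref{equ: transport}, we may take $G_+=L_{[0,m),n}$ and $G_-=N_{m,[0,n)}$. Uniqueness holds because a matrix that is polynomial both in $\zeta$ and in $\zeta^{-1}$ is constant. The factors $G_-$ for $n$ and $n+1$ give $N_{m,n}$. We have
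$$N_{m,n}(\zeta)N_{m,n}(\infty)^{-1}=1-\zeta^{-1}\sum_j(t^j_{m,n})^{-1}\prod_{i>j}(t^i_{m,n})^{-c_{ij}}f_j+O(\zeta^{-2}).$$
The $f_j$ are nonzero on $V$ because the weights of $V$ span $\overline Q$, and they have distinct weights. So we recover $t^r_{m,n},\dots,t^1_{m,n}$ in turn, and from them the $\tau^j_{m,n}$.

\medskip

\noindent{\bf Step 2: conservation.} Let $J=(mr,m'r]$ be a union of standard blocks. After the substitution $x_k\mapsto\zeta x_k$, we have $M_J=L_{[m,m'),0}$. The matrix $N_{m,0}(\infty)$ acts by a nonzero scalar on each weight space. Rescale $u^*N_{m,0}^{-1}$ and $N_{m',0}u$ by elements of $\CF$ to get
$$u_m^*=u^*+O(\zeta^{-1}),\qquad u_{m'}=u+O(\zeta^{-1}).$$
By \eqref{equ: transport}, the elements $T'\overline A_J$ and $u_m^*\overline M_Ju_{m'}$ differ by a factor independent of $\zeta$. Both equal $1$ at $\zeta=\infty$. Therefore
$$T'\overline A_J=u^*\,(uu_m^*)\,\overline M_J\,(u_{m'}u^*)\,u.$$
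The two new factors have the form $P+O(\zeta^{-1})$, and all coefficients commute. By Lemma \ref{lem: cluster}, $(T'-1)\log\overline A_J$ is the sum of the $\varphi_B$ for which $B$ contains a new factor.

Fix $s$ and take $J$ long. Then no interval $B$ that contributes to the coefficient of $\zeta^{-s\,\hgt(\delta)}$ contains both new factors. Hence
$$(T'-1)H_{J,s}=T^m\theta^-+T^{m'}\theta^+$$
for some $\theta^\pm\in\CF$ independent of $J$. By \eqref{equ: density}, we get $n_0(T'-1)\rho_s=(1-T^{n_0})\theta^-$. This proves (2).

\medskip

\noindent{\bf Step 3: elimination of the $\tau^i_{0,0}$.} Let $\rho$ be a linear combination of the $\rho_s$ with $\int\rho\ne0$. For (3), we must exclude an equation
\begin{equation}\label{equ: trivial}
\rho-c=T\theta-\theta\quad\textrm{with }c\in\BC\textrm{ and }\theta\in\CF.
\end{equation}
Let $\CE\subset\CF$ be the subfield generated by the $x_k$ and the $t^j_{0,n}$. It is $T$-stable by \eqref{equ: cell}. We first reduce to the case $\theta\in\CE$.

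The field $\CF$ is generated over $\CE$ by the $r$ independent variables $\tau^i_{0,0}$. Up to factors in $\CE^\times$, the shift $T$ acts on monomials in these variables through an element of $GL_r(\BZ)$. Each total group order on $\BZ^r$ defines a Laurent expansion of $\theta$ in the $\tau^i_{0,0}$, with a constant term in $\CE$. This expansion depends only on which monomial of the denominator of $\theta$ is the smallest. So only finitely many constant terms occur.

Fix an order. Let $\theta_j$ be the constant term of $\theta$ for the pullback of this order by $T^j$. Taking constant terms in \eqref{equ: trivial} gives $\rho-c=T\theta_{j+1}-\theta_j$ for all $j\geq 0$. Choose $j<j'$ with $\theta_j=\theta_{j'}$. The average of $\theta_j,\dots,\theta_{j'-1}$ is then a solution of \eqref{equ: trivial} in $\CE$.

\medskip

\noindent{\bf Step 4: independence.} Suppose that $\theta\in\CE$ involves only the $x_k$ and $t^j_{0,n}$ with $|k|,|n|\le K$. For $b$ large, \eqref{equ: trivial} gives
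$$\sum_{m=0}^{b-1}T^m\rho-bc=T^b\theta-\theta.$$
Replace $x_k$ by $\varepsilon x_k$ for $K<k<br-K$. The left-hand side contains a term of $\int\rho$ supported in this range. That term has negative degree, so the left-hand side has a pole at $\varepsilon=0$.

On the right, $\theta$ does not change. The element $T^b\theta$ depends on $\varepsilon$ only through the $t^j_{b,n}$ with $|n|\le K$. These are obtained from the $t^j_{0,n}$ with $|n|\le K$ by crossing the columns of cells $k=1,\dots,br$. Above the horizontal axis we use \eqref{equ: cell}. Below it we solve \eqref{equ: cell} for $(x,t')$, which gives $t'=t/(1-x't)$ when the colours agree.

Thus crossing the $k$th column is a triangular birational transformation of the variables $t$. It depends only on $x_k$, and it is the identity at $x_k=0$. At $\varepsilon=0$, the $t^j_{b,n}$ are therefore defined and algebraically independent over the field of the $x_k$. So $T^b\theta$ has no pole at $\varepsilon=0$. This contradiction proves (3).
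\end{proof}

\end{document}
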